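# Vortices regularized by cracks: all dimensions, cohesive energies, and the exact core energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Luca, Scala and Van Goethem proposed to describe topological singularities by circle-valued $SBV$ maps with energy $\frac12\int|\nabla u|^2+\frac1\varepsilon\int_{S_u}|[u]|^\alpha$. The $\Gamma$-limit was known in the plane, for $\alpha=0$, at leading order. We compute it in every dimension and for every $\alpha\ge0$, and show that it is nondegenerate exactly when $\alpha\le1$. In the plane we also obtain the next term of the expansion. For $\alpha=0$ we solve the core problem exactly: a straight crack of length $\pi\varepsilon$ is optimal, and the core energy is $\pi\log(4e/\pi)$.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, and view $\mathbb S^1\subset\mathbb R^2=\mathbb C$. For $\alpha\ge0$ and $u\in SBV(\Omega;\mathbb S^1)$ set
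$$
F_\varepsilon(u;A)=\frac12\int_A|\nabla u|^2\,dx+\frac1\varepsilon\int_{S_u\cap A}|[u]|^\alpha\,d\mathcal H^{n-1},\qquad F_\varepsilon(u)=F_\varepsilon(u;\Omega).
$$
Here $S_u$ is the jump set and $[u]=u^+-u^-$. For $\alpha=0$ the second term is $\mathcal H^{n-1}(S_u\cap A)/\varepsilon$.

Write $a\times b=a_1b_2-a_2b_1$. For $u\in BV\cap L^\infty(\Omega;\mathbb R^2)$ or $u\in H^1(\Omega;\mathbb R^2)$, let $\bar u$ be the precise representative, equal to $(u^++u^-)/2$ on $S_u$. Let $j(u)=\bar u\times Du$, a $1$-form with measure coefficients. The weak Jacobian of [DSV] is the $(n-2)$-current
$$
\langle Ju,\omega\rangle=\frac12\int_\Omega j(u)\wedge d\omega .
$$
Convergence of currents always means convergence in the flat norm
$$
\|T\|_{\flat,\Omega}=\sup\{\langle T,\omega\rangle:\ \omega\in\mathcal D^{n-2}(\Omega),\ \|\omega\|_\infty+\|d\omega\|_\infty\le1\}.
$$

An *integral boundary* is an $(n-2)$-current $\Sigma$ of finite mass $\mathbf M(\Sigma)$ which is the boundary in $\Omega$ of an integer rectifiable current of finite mass. For $n=2$ these are the finite sums of Dirac masses with integer weights. Limits $\varepsilon\to0$ are taken along arbitrary sequences.

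### 1.2 Previous results

De Luca, Scala and Van Goethem [DSV, Theorem 3.1] proved compactness and the $\Gamma$-convergence of $F_\varepsilon/|\log\varepsilon|$ to $\pi\mathbf M$ for $n=2$ and $\alpha=0$. They penalize the closure $\overline{S_u}$ and confine it to a fixed compact subset of $\Omega$. They list as open the removal of the closure, the case $\alpha>0$, and dimension three.

The strongest later result known to me is that of Crismale, De Luca and Scala [CDS]. They remove the closure by a new density theorem, and they treat the regimes $|\log\varepsilon|^2$ and above. Their results are again for $n=2$ and $\alpha=0$, at leading order. Both papers use the planar ball construction, and [CDS] names its absence as an obstacle for $n\ge3$.

### 1.3 New results

**Theorem 1 (all dimensions and all exponents).** Let $n\ge2$. For $0\le\alpha\le1$ the following hold.

1. If $F_\varepsilon(u_\varepsilon)\le C|\log\varepsilon|$, then along a subsequence $Ju_\varepsilon\to\pi\Sigma$ for an integral boundary $\Sigma$.
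2. If $Ju_\varepsilon\to\pi\Sigma$, then $\liminf F_\varepsilon(u_\varepsilon)/|\log\varepsilon|\ge\pi\mathbf M(\Sigma)$.
3. For every integral boundary $\Sigma$ there are $u_\varepsilon$ with $Ju_\varepsilon\to\pi\Sigma$ and $F_\varepsilon(u_\varepsilon)/|\log\varepsilon|\to\pi\mathbf M(\Sigma)$.

For $\alpha>1$, every integral boundary $\Sigma$ admits $u_\varepsilon$ with $Ju_\varepsilon\to\pi\Sigma$ and $F_\varepsilon(u_\varepsilon)\to0$. In that case (1) and (2) both fail.

Now let $n=2$. Let $\mu=\sum_{l=1}^Nd_l\delta_{a_l}$ with distinct $a_l\in\Omega$ and $d_l=\pm1$, and put $\Omega_r=\Omega\setminus\bigcup_l\overline B_r(a_l)$. Let $\mathcal A(\mu)$ be the set of maps $u$ that lie in $H^1(\Omega_r;\mathbb S^1)$ for all $r>0$, have degree $d_l$ around $a_l$, and have finite renormalized energy
$$
\mathcal W(u)=\lim_{r\to0}\Big(\frac12\int_{\Omega_r}|\nabla u|^2-\pi N\log\frac1r\Big).
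$$
Let $\mathcal C_R$ be the set of $z\in SBV_{\rm loc}(\mathbb R^2;\mathbb S^1)$ with $z=x/|x|$ outside $B_R$. Define the *core energy*
$$
\gamma_\alpha=\inf\{F_1(z;\overline B_R)-\pi\log R:\ R>0,\ z\in\mathcal C_R\}.
$$

**Theorem 2 (the next order).** Let $n=2$, $0\le\alpha\le1$ and $N\ge1$. Then $\gamma_\alpha$ is finite, and the following hold.

1. Suppose $F_\varepsilon(u_\varepsilon)\le\pi N|\log\varepsilon|+C$ and $Ju_\varepsilon\to\pi\mu$ with $\mathbf M(\mu)=N$. Then all weights of $\mu$ are $\pm1$, and a subsequence of $u_\varepsilon$ converges in $L^2$ to some $u\in\mathcal A(\mu)$.
2. If $Ju_\varepsilon\to\pi\mu$ and $u_\varepsilon\to u\in\mathcal A(\mu)$ in $L^2$, then
$$\liminf\big(F_\varepsilon(u_\varepsilon)-\pi N|\log\varepsilon|\big)\ge\mathcal W(u)+N\gamma_\alpha .$$
3. For each $u\in\mathcal A(\mu)$ there is a sequence as in (2), equal to $u$ near $\partial\Omega$, such that $F_\varepsilon(u_\varepsilon)-\pi N|\log\varepsilon|\to\mathcal W(u)+N\gamma_\alpha$.
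4. Every sequence as in (2) whose energy has this limit satisfies $\frac1\varepsilon\int_{S_{u_\varepsilon}}|[u_\varepsilon]|^\alpha\,d\mathcal H^1\to\pi N$.

**Theorem 3 (a sharp inequality and the exact core energy).** Let $u\in\mathcal C_R$ with $\nabla u\in L^2(B_R)$ and $L=\mathcal H^1(S_u)<\infty$. Then $L>0$ and
$$
\frac12\int_{B_R}|\nabla u|^2\ \ge\ \pi\log\frac{4R}{L}.\tag{1.1}
$$
The constant $4$ is optimal: a straight crack of length $L$ gives equality up to $o(1)$ as $R\to\infty$. Consequently
$$
\gamma_0=\min_{L>0}\Big(L+\pi\log\frac4L\Big)=\pi\log\frac{4e}{\pi},
$$
and the minimum is attained at $L=\pi$.

No closedness, connectedness or regularity of the jump set is assumed in these theorems.

For the Dirichlet problem, let $\Omega\subset\mathbb R^2$ be smooth and simply connected, and let $g:\partial\Omega\to\mathbb S^1$ be smooth of degree $N\ge1$. Extend $g$ smoothly to the closure of a thin outer collar $\widehat\Omega\setminus\Omega$. Put
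$$
m_\varepsilon=\inf\{F_\varepsilon(u;\overline\Omega):\ u\in SBV(\widehat\Omega;\mathbb S^1),\ u=g\text{ on }\widehat\Omega\setminus\Omega\}.
$$
The renormalized energy of [BBH] is
$$W_g(a_1,\dots,a_N)=\inf\Big\{\mathcal W(u):u\in\mathcal A\Big(\sum_l\delta_{a_l}\Big),\ u|_{\partial\Omega}=g\Big\}.$$

**Corollary 4.** For $0\le\alpha\le1$ we have $m_\varepsilon=\pi N|\log\varepsilon|+\min W_g+N\gamma_\alpha+o(1)$. For admissible maps with energy $m_\varepsilon+o(1)$, a subsequence of the Jacobians converges to $\pi\sum_l\delta_{a_l}$, where $(a_l)$ minimizes $W_g$. For $\alpha=0$,
$$
m_\varepsilon=\pi N\log\frac{4e}{\pi\varepsilon}+\min W_g+o(1),
$$
and such maps have total crack length $\pi N\varepsilon+o(\varepsilon)$.

### 1.4 Methods and credit

The first ingredient is Proposition 6. It says that $F_\varepsilon(u)$ dominates the Ginzburg–Landau energy of a local average of $u$, with no error term. Transferring results between vortex models by energy comparison is in the spirit of [ACP]. The cell formula and the dyadic annuli in the proof of Theorem 2 follow the scheme of [BBH, AP, ADGP].

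The second ingredient is Lemma 8. It treats the pieces of a crack as conductors with integer charges, and translates them until they touch without increasing the energy. The underlying principle is Earnshaw's theorem in electrostatics. Small translations of an isolated piece of crack are also central to the recent proofs of the Mumford–Shah conjecture [De, OA], and [OA] uses the harmonicity of the interaction. Here the translations are global, and integrality of the charges controls the interaction at infinity. No result of [De, OA] is used.

## 2. Quoted results

We use standard $BV$ theory [AFP] and the following results. Put
$$
G_\eta(v;U)=\int_U\frac12|\nabla v|^2+\frac1{\eta^2}(1-|v|^2)^2\,dx,\qquad v\in H^1(U;\mathbb R^2).
$$

**(A)** [ABO, Theorem 1.1]; see also [JS]. On every bounded Lipschitz domain of $\mathbb R^n$, statements (1)–(3) of Theorem 1 hold with $G_\eta$ and $|\log\eta|$ in place of $F_\varepsilon$ and $|\log\varepsilon|$.

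**(B)** [AP, Theorem 4.1]. Let $n=2$, $G_\eta(v_\eta;\Omega)\le C|\log\eta|$ and $Jv_\eta\to\pi\sum_l d_l\delta_{a_l}$, with distinct $a_l$ and $d_l\in\mathbb Z\setminus\{0\}$. Then there is $C'$ such that, for all $l$ and all small $r>0$,
$$\liminf_{\eta\to0}\Big(G_\eta(v_\eta;B_r(a_l))-\pi|d_l|\log\frac r\eta\Big)\ge-C'.$$

**(C)** [CDS, Corollary 2.2]. Let $B\subset\mathbb R^2$ be a disc, and let $u\in SBV(B;\mathbb S^1)$ have $\nabla u\in L^2$ and $\mathcal H^1(S_u)<\infty$. For every $\sigma>0$ there are a closed finite union $\Gamma$ of disjoint $C^1$ curves, a finite union $P$ of closed squares, and $v\in SBV(B;\mathbb S^1)\cap H^1(B\setminus(\Gamma\cup P))$, such that
$$
|\{u\ne v\}|<\sigma,\qquad \mathcal H^1(S_u\triangle\Gamma)+\mathcal H^1(\partial P)\le\sigma,\qquad \int_B|\nabla v|^2\le(1+\sigma)\int_B|\nabla u|^2 .
$$

**(D)** Logarithmic potential theory [Ra, Chapters 3 and 5], [ST, Chapter I]. Let $I(\nu)=-\iint\log|x-y|\,d\nu\,d\nu$, and let $\operatorname{cap}$ denote logarithmic capacity.

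- $I(\nu)\ge0$ if $\nu$ is a compactly supported signed measure of total mass zero and $|\nu|$ has finite energy.
- A compact set $E$ of positive capacity carries an equilibrium probability measure of energy $-\log\operatorname{cap}E$. Its potential equals this value quasi-everywhere on $E$, hence Lebesgue-a.e. on $E$.
- Capacity is continuous along decreasing sequences of compact sets, and $\operatorname{cap}E\le\operatorname{diam}E$.
- A rectifiable curve of length $\ell$ has capacity at most $\ell/4$.

**(E)** Schiffer's subadditivity theorem [Sc]; see also [Po]. If $E,E'\subset\mathbb C$ are continua (nonempty compact connected sets) with $E\cap E'\ne\emptyset$, then
$$\operatorname{cap}(E\cup E')\le\operatorname{cap}E+\operatorname{cap}E'.$$

**(F)** [DI]. Every $w\in BV(\Omega;\mathbb S^1)$ equals $e^{i\phi}$ for some $\phi\in BV\cap L^\infty(\Omega)$.

## 3. Comparison with the Ginzburg–Landau energy

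Since $|[u]|\le2$, for $0\le\alpha\le1$ we have
$$
|D^su|(A)\le2\int_{S_u\cap A}|[u]|^\alpha\,d\mathcal H^{n-1}\le2\varepsilon F_\varepsilon(u;A).\tag{3.1}
$$

The next estimate is standard for Sobolev maps.

**Lemma 5.** If $u,v$ are both in $BV\cap L^\infty(U;\mathbb R^2)$, or both in $H^1(U;\mathbb R^2)$, then
$$\|Ju-Jv\|_{\flat,U}\le C\int_U|\bar u-\bar v|\,d(|Du|+|Dv|).$$

*Proof.* The product rule gives $D(v\times u)=\bar v\times Du-\bar u\times Dv$. Hence
$$j(u)-j(v)=(\bar u-\bar v)\times(Du+Dv)+D(v\times u).$$
The last term is exact, so it vanishes when tested against $d\omega$. ∎

**Proposition 6.** There are $\kappa,\lambda,C>0$, depending only on $n$, with the following property. Let $0\le\alpha\le1$ and $\delta=\kappa\varepsilon$, and let $U,V$ be bounded open sets with $U+B_\delta\subset V$. For $u\in SBV(V;\mathbb S^1)$ of finite energy, let $v(x)$ be the mean of $u$ over $B_\delta(x)$. Then
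$$
G_{\lambda\varepsilon}(v;U)\le F_\varepsilon(u;V),\qquad \|Ju-Jv\|_{\flat,U}\le C\varepsilon F_\varepsilon(u;V).
$$

*Proof.* Let $\delta>0$ be arbitrary for now. Since $|u|=1$, the map $v$ is locally Lipschitz, with $|v|\le1$ and $|\nabla v|\le C_1/\delta$.

Fix $x\in U$, write $B=B_\delta(x)$, and let $\operatorname{av}$ denote the mean over $y\in B$. Put
$$
M=\operatorname{av}\nabla u,\qquad Q=\operatorname{av}|\nabla u-M|^2=\operatorname{av}|\nabla u|^2-|M|^2,\qquad s=\frac{|D^su|(B)}{|B|}.
$$
For a.e. $x$ we have $\nabla v(x)=Du(B)/|B|$, so $|\nabla v(x)-M|\le s$. Thus $|M|^2\ge|\nabla v(x)|^2-2s|\nabla v(x)|$, which gives
$$
\frac12|\nabla v(x)|^2+\frac Q2\le\frac12\operatorname{av}|\nabla u|^2+\frac{C_1s}\delta.\tag{3.2}
$$

We show that the term $Q/2$ pays for the potential. The function $h(y)=u(y)-v(x)-M(y-x)$ has mean zero on $B$. The Poincaré inequality in $BV$ gives $\operatorname{av}|h|\le C\delta(\sqrt Q+s)$. The constraint $|u|=1$ gives $u(y)\cdot\nabla u(y)(y-x)=0$ for a.e. $y$. Therefore $p:=1-|v(x)|^2$ satisfies
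$$
p=\operatorname{av}\big[u\cdot(u-v(x))\big]=\operatorname{av}[u\cdot h]+\operatorname{av}\big[u\cdot(M-\nabla u)(y-x)\big]\le C\delta(\sqrt Q+s).
$$
Multiply by $p\in[0,1]$ and use Young's inequality to get $p^2\le C_2(\delta^2Q+\delta s)$. Together with (3.2), this yields
$$
\frac12|\nabla v(x)|^2+\frac{(1-|v(x)|^2)^2}{2C_2\delta^2}\le\frac12\operatorname{av}|\nabla u|^2+\Big(C_1+\frac12\Big)\frac s\delta .
$$
Integrate over $x\in U$, using Fubini's theorem and (3.1). The first assertion follows with $\kappa=2C_1+1$ and $\lambda=\kappa\sqrt{2C_2}$.

For the second assertion, use the standard estimate
$$|u(x)-v(x)|\le C\int_{B_\delta(x)}|x-y|^{1-n}\,d|Du|(y)\qquad\text{for a.e. }x.$$
Write its right-hand side as $f_1+f_2$, the contributions of $\nabla u$ and $D^su$. Then
$$\|f_1\|_{L^2(U)}\le C\delta\|\nabla u\|_{L^2(V)},\qquad \|f_2\|_{L^1(U)}\le C\delta|D^su|(V).$$
Since $|u-v|\le2$, we have $|u-v|^2\le f_1^2+4f_2$. By (3.1), $\|u-v\|_{L^2(U)}^2\le C\varepsilon^2F_\varepsilon(u;V)$. Lemma 5 now gives
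$$
\|Ju-Jv\|_{\flat,U}\le C\|u-v\|_2\big(\|\nabla u\|_2+\|\nabla v\|_2\big)+C|D^su|(U)\le C\varepsilon F_\varepsilon(u;V).\qquad∎
$$

### Proof of Theorem 1

**Compactness.** A Lipschitz boundary has a two-sided collar with a bi-Lipschitz reflection fixing $\partial\Omega$. One obtains it by reflecting along the flow of a smooth transversal vector field. Composing with this reflection extends $u_\varepsilon$ to an $\mathbb S^1$-valued $SBV$ map on a fixed neighbourhood $V$ of $\overline\Omega$. The extension has no jump on $\partial\Omega$, and $F_\varepsilon(u_\varepsilon;V)\le CF_\varepsilon(u_\varepsilon)$.

Let $v_\varepsilon$ be the averages from Proposition 6 with $U=\Omega$. Then
$$
G_{\lambda\varepsilon}(v_\varepsilon;\Omega)\le C|\log\varepsilon|,\qquad\|Ju_\varepsilon-Jv_\varepsilon\|_{\flat,\Omega}\le C\varepsilon|\log\varepsilon|.\tag{3.3}
$$
Statement (1) follows from (A).

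**Lower bound.** Passing to a subsequence, we may assume that the lower limit is a finite limit. By (3.3), $Jv_\varepsilon\to\pi\Sigma$. For a smooth domain $U\Subset\Omega$ and small $\varepsilon$, Proposition 6 gives $G_{\lambda\varepsilon}(v_\varepsilon;U)\le F_\varepsilon(u_\varepsilon;\Omega)$. Apply (A) in $U$ and let $U$ exhaust $\Omega$.

**Upper bound.** Put $\sigma=1/|\log\varepsilon|$ and $\eta=\varepsilon\sigma^3$, so that $|\log\eta|/|\log\varepsilon|\to1$. Let $v=v_\eta$ be a recovery sequence from (A), and write $E=G_\eta(v;\Omega)$.

Replacing $v$ by $v/\max(1,|v|)$ does not increase the energy and changes $v$ by at most $\eta\sqrt E$ in $L^2$. By Lemma 5, it changes $Jv$ by at most $C\eta E\to0$. By density we may therefore assume $v\in C^\infty(\overline\Omega)$ and $|v|\le1$.

The set $\{|v|\le1-\sigma\}$ has measure at most $\eta^2E/\sigma^2$. The integral of $|\nabla v|$ over it is thus at most $\sqrt2\,\eta E/\sigma$. By the coarea formula and Sard's theorem, $|v|$ has a regular value $t\in(1-2\sigma,1-\sigma)$ with
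$$\mathcal H^{n-1}(\Omega\cap\{|v|=t\})\le2\eta E/\sigma^2.$$
Set $u_\varepsilon=v/|v|$ on $\{|v|>t\}$ and $u_\varepsilon=1$ elsewhere. Then
$$
F_\varepsilon(u_\varepsilon)\le\big((1-2\sigma)^{-2}+4\sigma\big)E,\qquad\|u_\varepsilon-v\|_2\le C\eta\sqrt E/\sigma .
$$
Lemma 5 gives $\|Ju_\varepsilon-Jv\|_{\flat,\Omega}\le C\eta E/\sigma^2\to0$. Together with (2), this proves (3).

**The case $\alpha>1$.** Let $w$ be the map given by (3) for exponent $0$ and parameter $\varepsilon^2$. Then $\mathcal H^{n-1}(S_w)\le C\varepsilon^2|\log\varepsilon|$. Write $w=e^{i\phi}$ as in (F).

For $h>0$ put $\phi_h=s+h\lfloor(\phi-s)/h\rfloor$. By the coarea formula we can choose $s\in(0,h)$ with $|D\phi_h|(\Omega)\le|D\phi|(\Omega)$. The map $w_h=e^{i\phi_h}$ takes finitely many values, so it lies in $SBV$ and $\nabla w_h=0$.

Since $\|w_h-w\|_\infty\le h$, the jumps of $w_h$ outside $S_w$ have size at most $2h$. Hence
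$$
\varepsilon F_\varepsilon(w_h)\le(2h)^{\alpha-1}|D\phi|(\Omega)+2^\alpha\mathcal H^{n-1}(S_w),\qquad\|Jw_h-Jw\|_{\flat,\Omega}\le Ch|D\phi|(\Omega).
$$
Taking $u_\varepsilon=w_h$ with $h=h(\varepsilon)$ small enough gives $F_\varepsilon(u_\varepsilon)\to0$ and $Ju_\varepsilon\to\pi\Sigma$. Thus (2) fails.

A diagonal argument with the currents $k\Sigma$, where $\Sigma\neq0$ and $k\to\infty$, gives a sequence with $F_\varepsilon(u_\varepsilon)\to0$ and $\|Ju_\varepsilon\|_{\flat,\Omega}\to\infty$. Thus (1) fails too. ∎

## 4. The next order in the plane

From now on $n=2$ and $0\le\alpha\le1$. We write $\theta$ and $\theta_l$ for the polar angles about $0$ and $a_l$. Fix $r_0$ so that the discs $B_{2r_0}(a_l)$ are disjoint and contained in $\Omega$.

### 4.1 Preliminaries

*A local lower bound.* Suppose $F_\varepsilon(u_\varepsilon)\le C|\log\varepsilon|$ and $Ju_\varepsilon\to\pi\sum_l d_l\delta_{a_l}$ with $d_l\in\mathbb Z\setminus\{0\}$. By (3.3), statement (B) applies to the averages $v_\varepsilon$. Proposition 6 with $U=B_{r/2}(a_l)$ and $V=B_r(a_l)$ then gives
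$$
\liminf_{\varepsilon\to0}\Big(F_\varepsilon(u_\varepsilon;B_r(a_l))-\pi|d_l|\log\frac r\varepsilon\Big)\ge-C\tag{4.1}
$$
for all small $r$, with $C$ independent of $r$.

*Finiteness of $\gamma_\alpha$.* We have the scaling identity $F_\varepsilon(z(\cdot/\varepsilon);\varepsilon A)=F_1(z;A)$. The element of $\mathcal C_1$ equal to $1$ in $B_1$ shows that $\gamma_\alpha<\infty$.

Suppose $z_k\in\mathcal C_{R_k}$ and $F_1(z_k;\overline B_{R_k})-\pi\log R_k\to-\infty$. Choose $\varepsilon_k$ with $\varepsilon_k(1+R_k+|Dz_k|(\overline B_{R_k}))\to0$, and put $u_k=z_k(\cdot/\varepsilon_k)$. On $B_1$ we have $j(u_k)\to\nabla\theta$ in total variation, so $Ju_k\to\pi\delta_0$. But $F_{\varepsilon_k}(u_k;B_r)-\pi\log(r/\varepsilon_k)\to-\infty$ for each $r\le 1$, which contradicts (4.1).

So $\gamma_\alpha$ is finite. By scaling,
$$
F_\varepsilon(z;\overline B_R)\ge\pi\log\frac R\varepsilon+\gamma_\alpha\qquad\text{for all }z\in\mathcal C_R.\tag{4.2}
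$$

*The limit maps.* Suppose $u$ is $\mathbb S^1$-valued, locally $H^1$ away from the points $a_l$, and of degree $d_l$ around $a_l$. In the punctured disc we can write $u=e^{i(d_l\theta_l+\phi_l)}$ with $\phi_l$ single-valued. The fields $\nabla\theta_l$ and $\nabla\phi_l$ are $L^2$-orthogonal on annuli centred at $a_l$. So for $0<r<t\le r_0$,
$$
\frac12\int_{B_t(a_l)\setminus B_r(a_l)}|\nabla u|^2=\pi d_l^2\log\frac tr+\frac12\int_{B_t(a_l)\setminus B_r(a_l)}|\nabla\phi_l|^2 .\tag{4.3}
$$
When all $d_l=\pm1$, the limit defining $\mathcal W(u)$ therefore exists. It is finite exactly when $\nabla\phi_l\in L^2(B_{r_0}(a_l))$ for all $l$. In that case $u\in W^{1,1}(\Omega)$ and $Ju=\pi\mu$.

**Lemma 7.** There are absolute constants $c,C>0$ with the following property. Let $0<\varepsilon\le r$ and $u\in SBV(B_{2r};\mathbb S^1)$, and suppose $\xi:=F_\varepsilon(e^{-i\theta}u;B_{2r}\setminus\overline B_r)\le c$. Then
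$$F_\varepsilon(u;B_{2r})\ge\pi\log\frac{2r}\varepsilon+\gamma_\alpha-C\sqrt\xi .$$

*Proof.* Let $w=e^{-i\theta}u$ and $w_\rho(\theta)=w(\rho e^{i\theta})$. By slicing in polar coordinates [AFP, §3.11], for a.e. $\rho$ the map $w_\rho$ is $SBV$ on the circle and is the trace of $w$ from both sides. Moreover
$$
\int_r^{2r}\Big(\frac12\int_0^{2\pi}|w_\rho'|^2\,d\theta+\frac\rho\varepsilon\sum_{S_{w_\rho}}|[w_\rho]|^\alpha\Big)\frac{d\rho}\rho\le\xi .
$$
Choose such a $\rho$ for which the bracket is at most $2\xi$. Since $\rho\ge\varepsilon$, the total variation of $w_\rho$ is at most $C\sqrt\xi$.

For small $c$, the values of $w_\rho$ therefore lie in a short arc. So $w_\rho=e^{i(\beta+\phi)}$ for a constant $\beta$ and a periodic $\phi\in SBV$ with
$$\|\phi\|_\infty\le C\sqrt\xi,\qquad|\phi'|=|w_\rho'|,\qquad|[\phi]|\le2|[w_\rho]|.$$
Define $z=e^{-i\beta}u$ in $B_\rho$, and
$$
z=\exp\big(i\theta+i(2-|x|/\rho)_+\,\phi(\theta)\big)\quad\text{outside }B_\rho.\tag{4.4}
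$$
Then $z\in\mathcal C_{2\rho}$, and $z$ has no jump along $\partial B_\rho$ or $\partial B_{2\rho}$.

In $B_{2\rho}\setminus B_\rho$, the Dirichlet energy of $z$ is at most $\pi\log2+C\sqrt\xi$. Its jump energy there is at most $\frac\rho\varepsilon\sum|[\phi]|^\alpha\le C\xi$. So (4.2) gives
$$F_\varepsilon(u;B_\rho)\ge\pi\log(\rho/\varepsilon)+\gamma_\alpha-C\sqrt\xi.$$
Finally, $|\nabla u|\ge|\nabla\theta|-|\nabla w|$ gives $F_\varepsilon(u;B_{2r}\setminus B_\rho)\ge\pi\log(2r/\rho)-C\sqrt\xi$. Add the two estimates. ∎

### 4.2 Proof of Theorem 2

**(1)** By Theorem 1, $\mu=\sum_l d_l\delta_{a_l}$ with nonzero integers $d_l$, and $\sum_l|d_l|=N$. Subtracting (4.1) from the energy bound gives, for all small $r$,
$$
\limsup_{\varepsilon\to0}F_\varepsilon(u_\varepsilon;\Omega_r)\le\pi N\log\frac1r+C .\tag{4.5}
$$
Also $|D^su_\varepsilon|(\Omega)\to0$ by (3.1). By $BV$ compactness and a diagonal argument, a subsequence converges in $L^2(\Omega)$ to some $u$. For every small $r$ we have $u\in H^1(\Omega_r;\mathbb S^1)$, and
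$$
\nabla u_\varepsilon\rightharpoonup\nabla u,\qquad u_\varepsilon\times\nabla u_\varepsilon\rightharpoonup u\times\nabla u\qquad\text{in }L^2(\Omega_r).\tag{4.6}
$$

Test $Ju_\varepsilon$ with a radial cutoff supported in $B_{r_0}(a_l)$ and equal to $1$ near $a_l$. In the limit, (4.6) shows that $u$ has degree $d_l$ around $a_l$.

Now (4.3), (4.5) and lower semicontinuity give $\sum_l d_l^2\le\sum_l|d_l|$ when $r\to0$. Hence all $|d_l|=1$. Then (4.5) also gives $\mathcal W(u)<\infty$.

**(2)** We may assume that the lower limit is a limit and is less than $+\infty$. Then (4.5) and (4.6) hold. For $k\ge1$ let $r_k=2^{-k}r_0$ and $A_{l,k}=B_{2r_k}(a_l)\setminus\overline B_{r_k}(a_l)$. Along a diagonal subsequence,
$$F_\varepsilon(u_\varepsilon;A_{l,k})\to\pi\log2+\xi_{l,k}\qquad\text{for all }l,k.$$
By (4.3) and lower semicontinuity, $\xi_{l,k}\ge0$. By (4.5), $\sum_{l,k}\xi_{l,k}<\infty$. Hence $\xi_{l,k}\to0$ as $k\to\infty$.

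The map $w_\varepsilon=e^{-id_l\theta_l}u_\varepsilon$ has the same jump sizes as $u_\varepsilon$, and
$$|\nabla w_\varepsilon|^2=|\nabla u_\varepsilon|^2-2d_l\,(u_\varepsilon\times\nabla u_\varepsilon)\cdot\nabla\theta_l+|\nabla\theta_l|^2 .$$
By (4.6) and the orthogonality used in (4.3), $F_\varepsilon(w_\varepsilon;A_{l,k})\to\xi_{l,k}$.

For large $k$, apply Lemma 7 in each disc $B_{2r_k}(a_l)$, after complex conjugation if $d_l=-1$. Use lower semicontinuity outside these discs. We obtain
$$
\lim\big(F_\varepsilon(u_\varepsilon)-\pi N|\log\varepsilon|\big)\ge\frac12\int_{\Omega_{2r_k}}|\nabla u|^2-\pi N\log\frac1{2r_k}+N\gamma_\alpha-C\sum_l\sqrt{\xi_{l,k}} .
$$
Let $k\to\infty$.

**(3)** For small $r$, let $\beta_l$ be the mean of $\phi_l$ on $B_{2r}(a_l)\setminus B_r(a_l)$. In $B_{2r}(a_l)$ replace $\phi_l$ by
$$\beta_l+(|x-a_l|/r-1)_+(\phi_l-\beta_l),$$
and call the resulting map $u^r$. By the Poincaré inequality on the annulus, $\nabla\phi_l$ changes in $L^2$ by at most $C\|\nabla\phi_l\|_{L^2(B_{2r}(a_l))}$. This tends to $0$ with $r$. So $u^r\to u$ in $L^2$, and $\mathcal W(u^r)\to\mathcal W(u)$ by (4.3).

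Take $z\in\mathcal C_R$ with $F_1(z;\overline B_R)<\infty$. For $\varepsilon R<r$, replace $u^r$ in $B_r(a_l)$ by $e^{i\beta_l}z((x-a_l)/\varepsilon)^{d_l}$. The resulting map $u_\varepsilon$ satisfies
$$
F_\varepsilon(u_\varepsilon)=\pi N|\log\varepsilon|+\mathcal W(u^r)+N\big(F_1(z;\overline B_R)-\pi\log R\big).
$$
Moreover $u_\varepsilon\to u^r$ in $L^2$ and $|j(u_\varepsilon)-j(u^r)|(\Omega)=O(\varepsilon)$, so $Ju_\varepsilon\to\pi\mu$. A diagonal argument, with $r\to0$ and $(R,z)$ approaching the infimum $\gamma_\alpha$, proves (3).

**(4)** Let $\ell_\varepsilon$ be the jump term of $F_\varepsilon(u_\varepsilon)$. For $t>0$ we have $F_{\varepsilon/t}(u_\varepsilon)=F_\varepsilon(u_\varepsilon)+(t-1)\ell_\varepsilon$. Applying (2) with parameter $\varepsilon/t$ gives
$$\liminf\,(t-1)\ell_\varepsilon\ge\pi N\log t.$$
Letting $t\downarrow1$ and $t\uparrow1$ shows that $\ell_\varepsilon\to\pi N$. ∎

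## 5. The sharp inequality

### 5.1 Conductors with integer charges

**Lemma 8.** Let $E_1,\dots,E_m$ be continua of positive capacity, not necessarily disjoint. Let $f_l\in C_c^\infty(\mathbb R^2)$ be supported in $E_l$, with $\int f_l\in\mathbb Z$. If $f=\sum_lf_l$ has integral $1$, then
$$I(f)\ge-\log\sum_{l=1}^m\operatorname{cap}E_l .$$

*Proof.* We use induction on $m$. For $m=1$, let $\nu$ be the equilibrium measure of $E_1$. By (D),
$$0\le I(f-\nu)=I(f)+\log\operatorname{cap}E_1.$$

Let $m\ge2$, $g=f-f_m$ and $q=\int f_m$. For $t\in\mathbb C$,
$$
I\big(g+f_m(\cdot-t)\big)=I(g)+I(f_m)+2H(t),
$$
where
$$
H(t)=-\iint\log|x+t-y|\,f_m(x)g(y)\,dx\,dy .
$$
The function $H$ is continuous. It is harmonic outside the nonempty compact set
$$Z=\{t:\ E_m+t\text{ meets some }E_l\text{ with }l<m\}.$$
Since $\int g=1-q$,
$$H(t)=q(q-1)\log|t|+O(1/|t|)\qquad\text{as }|t|\to\infty .$$

Because $q$ is an integer, $q(q-1)\ge0$. So either $H\to+\infty$ at infinity, or $H$ extends harmonically across the point $\infty$ of the Riemann sphere. In both cases the minimum principle shows that $H$ attains its global minimum at some $t\in Z$. For this $t$,
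$$I(f)\ge I\big(g+f_m(\cdot-t)\big).$$

Choose $l<m$ with $E_l\cap(E_m+t)\ne\emptyset$. The continuum $E_l\cup(E_m+t)$ supports $f_l+f_m(\cdot-t)$, whose integral is an integer. By (E), its capacity is at most $\operatorname{cap}E_l+\operatorname{cap}E_m$. The inductive hypothesis, applied to the resulting $m-1$ continua, finishes the proof. ∎

**Proposition 9.** Let $K\subset B_R$ be the union of finitely many continua $E_l$. Let $u\in H^1_{\rm loc}(\mathbb R^2\setminus K;\mathbb S^1)$ equal $x/|x|$ outside $B_R$. Then
$$
\frac12\int_{B_R\setminus K}|\nabla u|^2\ge\pi\log\frac R{\sum_l\operatorname{cap}E_l}.
$$

*Proof.* We may assume that the left side is finite. By (E), we may merge intersecting continua and assume that the $E_l$ are disjoint.

Let $X=u\times\nabla u$ outside $K$ and $X=0$ on $K$. Then $X\in L^2_{\rm loc}(\mathbb R^2)$. Outside $K$ we have $|X|=|\nabla u|$ and $\operatorname{curl}X=0$. Hence $\operatorname{curl}X=2\pi\sum_lT_l$, where $T_l$ is a distribution supported in $E_l$.

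*The charges are integers.* Put $q_l=\langle T_l,1\rangle$. Take $\chi\in C_c^\infty(\mathbb R^2;[0,1])$ equal to $1$ near $E_l$ and to $0$ near the other continua. Let $\psi$ be smooth with $\psi(0)=0$ and $\psi(1)=1$. With $\nabla^\perp=(-\partial_2,\partial_1)$, the coarea formula gives
$$
q_l=-\frac1{2\pi}\int X\cdot\nabla^\perp(\psi\circ\chi)=\int_0^1\psi'(s)\deg\big(u,\partial\{\chi>s\}\big)\,ds .
$$
Since $\psi$ is arbitrary, the degree equals $q_l$ for a.e. $s$. So $q_l\in\mathbb Z$. A radial cutoff equal to $1$ on $B_R$ similarly gives $\sum_lq_l=1$.

*Reduction to Lemma 8.* Mollify with a nonnegative radial kernel supported in $B_\sigma$. Let $X_\sigma$ and $f_l$ be the mollifications of $X$ and $T_l$, and put $f=\sum_lf_l$. Then $f_l$ has integral $q_l$ and is supported in the continuum $E_l+\overline B_\sigma$. Also $\operatorname{curl}X_\sigma=2\pi f$. Since the components of $\nabla\theta$ are harmonic, $X_\sigma=\nabla\theta$ for $|x|>R+\sigma$.

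Let $h=\log|\cdot|*f$ and $Y=\nabla^\perp h$. Then $\operatorname{curl}Y=2\pi f$. At infinity, $h=\log|x|+O(|x|^{-1})$ and $Y=\nabla\theta+O(|x|^{-2})$. For either $\Xi=X_\sigma$ or $\Xi=Y$, Stokes' theorem gives, as $t\to\infty$,
$$
\int_{B_t}Y\cdot\Xi=\int_{\partial B_t}h\,\Xi\cdot\tau-2\pi\int hf=2\pi\log t+2\pi I(f)+o(1),
$$
where $\tau$ is the counterclockwise unit tangent.

Using $|X_\sigma|^2\ge2X_\sigma\cdot Y-|Y|^2$ and then Jensen's inequality, we get
$$
2\pi\log t+2\pi I(f)+o(1)\le\int_{B_t}|X_\sigma|^2\le\int_{B_{t+\sigma}}|X|^2=\int_{B_R}|X|^2+2\pi\log\frac{t+\sigma}R .
$$
Let $t\to\infty$ and apply Lemma 8:
$$
\frac12\int_{B_R}|X|^2\ge\pi\log R+\pi I(f)\ge\pi\log\frac R{\sum_l\operatorname{cap}(E_l+\overline B_\sigma)} .
$$
Finally let $\sigma\downarrow0$ and use (D). ∎

### 5.2 Proof of Theorem 3

**The inequality.** Apply (C) in $B_{3R}$ with $\sigma=1/k$, obtaining $v_k,\Gamma_k,P_k$. Then $v_k\to u$ in $L^2$. Since $\nabla v_k=\nabla u$ a.e. on $\{v_k=u\}$, the gradients converge in measure. The norm bound in (C) then gives $\nabla v_k\to\nabla u$ strongly in $L^2$.

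Each component of $P_k$ has diameter at most the length of its boundary. So the diameters of these components sum to at most $1/k$. Also $\mathcal H^1(\Gamma_k)\le L+1/k$. By (D), the set $K_k=\Gamma_k\cup P_k$ is a finite union of continua whose capacities sum to at most $L/4+2/k$.

Since $S_u\subset\overline B_R$, we have $\mathcal H^1(\Gamma_k\setminus\overline B_R)\le1/k$. Thus the radii $\rho\in(R,2R)$ for which $\partial B_\rho$ meets $K_k$ form a set of measure at most $2/k$.

On $B_{2R}\setminus B_R$, the map $e^{-i\theta}v_k-1$ and its approximate gradient tend to $0$ in $L^2$. By Fubini's theorem, for large $k$ we can choose $\rho_k\in(R,2R)$ with $\partial B_{\rho_k}\cap K_k=\emptyset$ and
$$v_k(\rho_ke^{i\theta})=e^{i(\theta+\phi_k(\theta))},\qquad\phi_k\to0\text{ in }H^1(\mathbb R/2\pi\mathbb Z).$$

Let $z_k=v_k$ in $B_{\rho_k}$, and define $z_k$ outside by (4.4) with $\rho_k$ and $\phi_k$. Then $z_k=x/|x|$ outside $B_{4R}$, and $\nabla z_k\to\nabla u$ in $L^2(B_{4R})$. Moreover $z_k$ is locally $H^1$ outside $K_k\cap B_{\rho_k}$. This set is a union of some of the continua above, because none of them meets $\partial B_{\rho_k}$.

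Proposition 9 in $B_{4R}$ therefore yields
$$
\frac12\int_{B_R}|\nabla u|^2+\pi\log4=\lim_k\frac12\int_{B_{4R}}|\nabla z_k|^2\ge\lim_k\pi\log\frac{4R}{L/4+2/k}.
$$
This proves that $L>0$ and that (1.1) holds.

**Sharpness.** Fix $L>0$. Let $\Phi:\mathbb C\setminus[-L/2,L/2]\to\{|\zeta|>1\}$ be the inverse of the Joukowski map $\zeta\mapsto\frac L4(\zeta+\zeta^{-1})$, and put $u_L=\Phi/|\Phi|$. By conformal invariance,
$$\frac12\int_{\{|\Phi|<t\}}|\nabla u_L|^2=\pi\log t .$$
Thus $u_L\in SBV_{\rm loc}(\mathbb R^2;\mathbb S^1)$. Its two traces on the segment are complex conjugates, and they differ except at the endpoints. So $\mathcal H^1(S_{u_L})=L$.

Since $\Phi(x)=\frac{4x}L\big(1+O(|x|^{-2})\big)$ at infinity,
$$\frac12\int_{B_R}|\nabla u_L|^2=\pi\log\frac{4R}L+o(1)\qquad\text{as }R\to\infty.$$
Near infinity, $u_L=e^{i(\theta+\phi)}$ with $|\phi|+|x||\nabla\phi|=O(|x|^{-2})$. Cutting off $\phi$ in $B_R\setminus B_{R/2}$ gives an element of $\mathcal C_R$ with the same jump set, and changes the energy by $o(1)$.

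Together with (1.1), this shows $\gamma_0=\inf_{L>0}\big(L+\pi\log(4/L)\big)$. The infimum is attained at $L=\pi$. ∎

## 6. Proof of Corollary 4

Theorem 2(3) gives
$$\limsup\,(m_\varepsilon-\pi N|\log\varepsilon|)\le\inf W_g+N\gamma_\alpha.$$

Take admissible maps $u_\varepsilon$ with energy $m_\varepsilon+o(1)$. Theorem 1 in $\widehat\Omega$ gives a subsequence with $Ju_\varepsilon\to\pi\mu$ and $\mathbf M(\mu)\le N$. The measure $\mu$ is supported in $\overline\Omega$. Testing with a cutoff equal to $1$ near $\overline\Omega$ gives $\mu(\overline\Omega)=\deg g=N$. So $\mu\ge0$ and $\mathbf M(\mu)=N$.

By Theorem 2(1) in $\widehat\Omega$, we have $\mu=\sum_{l=1}^N\delta_{a_l}$ with distinct points. Along a further subsequence, $u_\varepsilon$ converges to a map $u$ of finite renormalized energy, with $u=g$ outside $\Omega$.

If some $a_l$ lay on $\partial\Omega$, then $\nabla\theta_l=g\times\nabla g-\nabla\phi_l$ would be square integrable on $B_r(a_l)\setminus\Omega$ for small $r$. This is false, since that set contains a sector with vertex $a_l$. So all $a_l$ lie in $\Omega$, and $u$ has trace $g$ on $\partial\Omega$.

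Apply Theorem 2(2) in $\widehat\Omega$ and subtract the fixed energy of the collar:
$$
\liminf\,(m_\varepsilon-\pi N|\log\varepsilon|)\ge\mathcal W(u|_\Omega)+N\gamma_\alpha\ge W_g(a_1,\dots,a_N)+N\gamma_\alpha .
$$
By the upper bound, equality holds throughout and $(a_l)$ minimizes $W_g$. The argument applies to every subsequence, so the expansion holds for the whole sequence. The statements for $\alpha=0$ follow from Theorem 3 and Theorem 2(4). ∎

## 7. Remarks

For $\alpha=0$, parts (1)–(3) of Theorems 1 and 2 remain true, with the same $\gamma_0$, if one penalizes $\mathcal H^{n-1}(\overline{S_u}\cap\Omega)$ as in [DSV]. Compactness and the lower bounds persist because that functional is larger. In Theorem 1, the recovery maps jump within a relatively closed hypersurface whose whole area was estimated. In Theorem 2, the cores can be taken to be straight cracks.

We do not claim that the straight crack is the only optimal core, and we do not have a closed form for $\gamma_\alpha$ when $0<\alpha\le1$.
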